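# DETECTION OF VARIANCE COMPONENTS IN POISSON MIXED EFFECTS MODELS WITH ARBITRARY DESIGNS

Claude

*Autonomous unpublished manuscript*

Whether a variance component can be tested in the presence of other random effects has, for non-Gaussian responses, been decided one design at a time. We answer the question for Poisson responses and all designs at once. Assuming only that each linear predictor has bounded mean and variance, we prove that the Fisher information about every parameter is within constant factors of its value in the linear mixed model with the same design. The same is true of the total variation distance between any two parameter values. The constants depend on neither the sample size nor the covariance matrix. We deduce the detection boundary for a variance component, and a Feldman–Hájek dichotomy for infinite sequences of counts. The main tool is a convexity theorem: under any log-concave latent law, the information in Poisson counts is a log-convex function of the reciprocal exposure.

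**1. Introduction.** Correlated counts are usually modeled by adding Gaussian random effects to a log-linear predictor [4], and one must then decide which of these effects are needed. Lin [15] and Zhu and Zhang [20] developed score tests for the hypothesis that none is. Under that hypothesis the observations are independent. Zhu and Zhang outlined how one might test only some of the components in clustered and nested designs, and left the general problem open. There the observations remain dependent under the null hypothesis, and it is not known in general how much information they carry about the component being tested. Two examples show the designs we have in mind.

EXAMPLE 1 (Crossed classifications). Counts are cross-classified by several factors, and each factor or interaction has its own random effects. The table may be complete or sparse, and the numbers of levels may be of very different orders.

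EXAMPLE 2 (Pedigrees and spatial surveys). The covariance matrix of the random effects combines kinship matrices, household indicators, spatial kernels or latent factors. It may be singular and have many large eigenvalues, and no two observations need be independent.

Both are cases of the model

$$y_i\mid\eta\sim\mathrm{Poisson}(e^{\eta_i})\ \text{ independently},\quad i=1,\dots,N,\qquad \eta\sim N(\mu,K).\tag{1}$$

Write $\theta=(\mu,K)$, and let $P_\theta$ be the law of $y$. Our only assumption is that $\theta$ belongs to

$$\mathcal M_L=\{(\mu,K):\ K\succeq0,\ |\mu_i|\le L,\ K_{ii}\le L\text{ for all }i\}.\tag{2}$$

An additional random effect with covariance pattern $W\succeq0$ is tested by comparing

$$H_0:\operatorname{var}(\eta)=K\qquad\text{with}\qquad H_1:\operatorname{var}(\eta)=K+\sigma W.\tag{3}$$

The homogeneity problem of [15, 20] is the case $K=0$. Three questions arise: (a) what is the order of the Fisher information; (b) how small a $\sigma$ can be detected; and (c) which parameter values can be told apart from an infinite sequence of counts?

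For linear mixed models these questions have explicit answers; see [9], [5] and [6, 8], respectively. For non-Gaussian responses the results known to us need special structure. Jiang [10] obtained sufficient conditions for consistency from independent subsets of the data, and later studied the limit law of the estimator under crossed random effects [11]. The leading term of the information is known for many large independent clusters [12]; see also [7]. The authors of [1] treat regression coefficients under a strongly mixing latent process. For spatial models, Zhang [19] showed that equivalence of the latent fields implies equivalence of the observations. Approximating (1) by a working linear model is an old computational device [4], but its justification assumes that the random effects are accurately estimated.

We prove that, up to constants, the working linear model gives the right answer to all three questions for every $\theta\in\mathcal M_L$. Throughout, $c$ and $C$ are positive constants depending only on $L$, and $C_D$ may also depend on $D$.

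**2. Score statistics and the working model.**

2.1. *Score statistics.* Let $p(y\mid\eta)$ be the conditional density in (1) and put

$$U_i=\partial_{\eta_i}\log p=y_i-e^{\eta_i},\qquad H_i=-\partial^2_{\eta_i}\log p=e^{\eta_i}.$$

A *direction* is a pair $\dot\theta=(\dot\mu,\dot K)$ with $\dot K$ symmetric. By the Gaussian heat equation, the derivative of the marginal density along a path with velocity $\dot\theta$ is

$$\dot p_\theta(y)=E_\eta\big[\dot\mu^T\nabla p(y\mid\eta)+\tfrac12\operatorname{tr}\{\dot K\nabla^2p(y\mid\eta)\}\big].\tag{4}$$

We use (4) as the definition for all directions, also when $K$ is singular. The score and the Fisher information are

$$S=\frac{\dot p_\theta}{p_\theta}=E\Big[\dot\mu^TU+\tfrac12\Big\{U^T\dot KU-\sum_i\dot K_{ii}H_i\Big\}\,\Big|\,y\Big],\qquad I_P(\dot\theta)=ES^2.$$

For $\dot\theta=(0,W)$, $S$ is the score for (3). It is a posterior mean of the quadratic statistic of [20], to which it reduces when $K=0$.

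2.2. *The working model.* Let $V=I+K$, and let $G_\theta=N(\mu,V)$ be the law of the linear mixed model with unit error variance. Its information is

$$I_G(\dot\theta)=\dot\mu^TV^{-1}\dot\mu+\tfrac12\operatorname{tr}\{(V^{-1}\dot K)^2\}.$$

For a second value $\theta'=(\mu',K')$, put $\nu=\mu'-\mu$, $\Delta=K'-K$ and $V'=I+K'$. The sum of the two Kullback–Leibler divergences between $G_\theta$ and $G_{\theta'}$ is

$$d(\theta,\theta')^2=\tfrac12\nu^T(V^{-1}+V'^{-1})\nu+\tfrac12\sum_j\frac{(\rho_j-1)^2}{\rho_j},\tag{5}$$

where the $\rho_j$ are the eigenvalues of $V^{-1}V'$.

**3. Comparison with the working model.** All proofs are in the Appendix.

3.1. *Information, testing and identification.*

THEOREM 1. *For every $N$, every $\theta\in\mathcal M_L$ and every direction,*
$$c\,I_G(\dot\theta)\le I_P(\dot\theta)\le C\,I_G(\dot\theta).$$

In any smooth parametric submodel, the two information matrices are therefore comparable in the Loewner order. The efficient information for a variance component is a minimum over nuisance directions, so it too is comparable with its Gaussian counterpart. This holds even when different parameters have different rates.

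Fisher information is infinitesimal, and does not exclude that distant parameter values give nearly the same law. The next theorem does.

THEOREM 2. *Let $\theta,\theta'\in\mathcal M_L$, let $d=d(\theta,\theta')$, and let* TV *denote total variation distance.*

(i) $c\min(1,d)\le\mathrm{TV}(P_\theta,P_{\theta'})\le C\min(1,d)$.

(ii) *For each $\varepsilon>0$ there is $D=D(\varepsilon,L)$ such that $d\ge D$ implies $\mathrm{TV}(P_\theta,P_{\theta'})\ge1-\varepsilon$.*

For the problem (3), put $\tau=\sigma\|V^{-1/2}WV^{-1/2}\|_F$. Then (5) gives $\tau^2/(2+2\tau)\le d^2\le\tau^2/2$, and we obtain the detection boundary.

COROLLARY 1. *Consider any sequence of problems* (3) *with both simple hypotheses in $\mathcal M_L$. The smallest attainable sum of the two error probabilities tends to one if and only if $\tau\to0$. It tends to zero if $\tau\to\infty$.*

Now let $\theta$ and $\theta'$ describe infinite sequences, with all finite sections in $\mathcal M_L$. Let $d_n$ be the distance (5) for the first $n$ observations. It is nondecreasing in $n$.

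THEOREM 3. *The laws $P_\theta$ and $P_{\theta'}$ of the infinite sequence of counts are equivalent if $\sup_nd_n<\infty$, and mutually singular otherwise.*

This is the criterion of Feldman and Hájek [6, 8] for $G_\theta$ and $G_{\theta'}$. Thus counts separate exactly the same pairs of parameter values as the linear mixed model does.

3.2. *Recovering information from counts.* The lower bounds rest on a property of Poisson observations that does not involve normality. Let $x\in\mathbb R^N$ have a log-concave density. Given $x$, let $y_t$ have independent $\mathrm{Poisson}(te^{x_i})$ coordinates. For a square integrable $\varphi(x)$, put

$$f(t)=E\big[\{E(\varphi\mid y_t)\}^2\big].$$

If $\varphi$ is a score for the law of $x$, then $f(t)$ is the Fisher information at exposure $t$.

THEOREM 4. *The function $s\mapsto f(1/s)$ is log-convex on $(0,\infty)$. In particular,*
$$f(1/s)\le(E\varphi^2)^{1-s}f(1)^s,\qquad0<s<1.\tag{6}$$

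Klartag and Putterman [14] proved the corresponding fact for Gaussian convolution, and it was used for spectral estimates in [13]. Theorem 4 is modeled on their result. Its proof uses a Bochner identity for birth and death chains of the kind developed in [2].

By duality, smooth functions of $x$ have nearly unbiased estimators whose variance does not grow with the dimension. Define

$$\mathcal E(F)=E\sum_ie^{-x_i}\{\partial_iF(x)\}^2.$$

COROLLARY 2. *For $0<\varepsilon<1$, put $A=(2/\varepsilon)^{4/\varepsilon^2}$. If $F$ is smooth and $EF^2+\mathcal E(F)\le1$, there is a statistic $G(y_1)$ with*
$$EG^2\le A^2,\qquad E\{E(G\mid x)-F(x)\}^2\le\varepsilon^2.$$

To apply this to (1), we thin the counts at random rates. This replaces $\eta$ by $x=\eta+\text{noise}$, which follows a linear mixed model. Corollary 2 then lets the counts imitate the linear and quadratic statistics that are effective in that model.

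**4. Examples 1 and 2 (continued).** Consider a complete $n_1\times\cdots\times n_s$ table, with each $n_k\ge2$ and one count per cell. Give the $k$th main effect variance $\sigma_k\ge0$. Its covariance pattern is $N/n_k$ times the projection onto functions of the $k$th factor. By Theorem 1, the information for $\sigma_k$ has order

$$n_k\,(\sigma_k+n_k/N)^{-2}.$$

By Corollary 1, the detection boundary is $\sigma_k\asymp\sqrt{n_k}/N$, whatever the other variances and the relative sizes of the $n_j$. For incomplete tables and pedigrees, one computes $\tau$ from the design matrices.

A single latent factor shows why the usual moment estimators cannot prove Theorem 1. Take $K=vv^T$ with $v_i=i/N$, and the direction $\dot\mu_i=v_i^2$, $\dot K=0$. Any linear statistic $a^Ty$ has variance at least $\frac12(\sum_ia_iv_i^2Ey_i)^2$, and its mean has derivative $\sum_ia_iv_i^2Ey_i$. Its efficacy is therefore at most 2. Yet $I_G\ge\min_b\sum_i(v_i^2-bv_i)^2\asymp N$, so the counts carry information of order $N$.

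**5. Discussion.** For Poisson responses, the order of the information, the detection boundary and the identification of parameter pairs can all be read from the linear mixed model.

The proofs of the upper bounds in Theorems 1 and 2(i) use only the Bartlett identities and moments of $U_i$ and $H_i$. They therefore also cover logistic and probit models. The lower bounds are false as stated for binary responses, because an observation-level variance can be offset by a change of mean. Finding the right formulation there remains open.

Our results concern orders of magnitude and pairs of simple hypotheses. We do not obtain limit laws, or tests that are uniformly consistent over composite hypotheses. For triangular arrays with $d$ bounded but not small, we have not shown that the total variation distance stays away from one. The constants given by the proof are far from sharp.

## APPENDIX: PROOFS AND TECHNICAL DETAILS

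**A.1. Log-convexity.** We use the Brascamp–Lieb inequality [3]. If a density is proportional to $e^{-\Psi}$ times a log-concave function, and $\nabla^2\Psi\succ0$, then $\operatorname{var}F\le E\nabla F^T(\nabla^2\Psi)^{-1}\nabla F$. For the law of $x$ given $y_t$, it yields

$$\operatorname{var}(F\mid y_t)\le t^{-1}E\Big[\sum_ie^{-x_i}(\partial_iF)^2\,\Big|\,y_t\Big].\tag{7}$$

PROOF OF THEOREM 4. First suppose that $x$ and $\varphi$ are bounded, so that all series below may be differentiated termwise. Write $y=y_t$ and $\lambda_i=e^{x_i}$, and define

$$m=E(\varphi\mid y),\qquad l_i=E(\lambda_i\mid y),\qquad l_{ij}=E(\lambda_i\lambda_j\mid y),\qquad \Sigma_{ij}=l_{ij}-l_il_j.$$

Define the differences $m_i(y)=m(y+e_i)-m(y)$ and $m_{ij}(y)=m_i(y+e_j)-m_i(y)$.

The posterior at $y+e_j$ is the posterior at $y$ tilted by $\lambda_j$. Hence

$$l_j(y)\,l_i(y+e_j)=l_{ij}(y),\qquad\partial_tm=-\sum_jl_jm_j,\qquad\partial_tl_i=-\sum_j\Sigma_{ij}.$$

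The Poisson law also gives

$$E[y_jg(y-e_j)]=tE[l_jg(y)],\tag{8}$$

$$\frac d{dt}Eg_t(y)=E\Big[\partial_tg_t+\sum_jl_j\{g_t(y+e_j)-g_t(y)\}\Big].\tag{9}$$

Taking $g=m^2$ in (9) gives $f'=E\sum_il_im_i^2$. Next take $g=\sum_il_im_i^2$. Then

$$\partial_tg=-\sum_{i,j}\{\Sigma_{ij}m_i^2+2l_{ij}m_im_{ij}+2\Sigma_{ij}m_im_j\},$$

$$\sum_jl_j\{g(y+e_j)-g(y)\}=\sum_{i,j}\{\Sigma_{ij}m_i^2+2l_{ij}m_im_{ij}+l_{ij}m_{ij}^2\}.$$

Therefore

$$f''=a-2b,\qquad\text{where }\ a=E\sum_{i,j}l_{ij}m_{ij}^2,\quad b=E\sum_{i,j}\Sigma_{ij}m_im_j.$$

Applied to linear functions of $\lambda$, (7) gives $\Sigma\preceq t^{-1}\operatorname{diag}(l)$. So $b\le f'/t$.

Put $Z=\sum_j\{y_jm_j(y-e_j)-tl_jm_j(y)\}$. By (8),

$$E[gZ]=tE\sum_il_im_i\{g(y+e_i)-g(y)\}.\tag{10}$$

With $g=m$ this gives $E[mZ]=tf'$, so $(tf')^2\le f\,EZ^2$. Moreover,

$$Z(y+e_i)-Z(y)=m_i+\sum_j\{y_jm_{ij}(y-e_j)-tl_j(y+e_i)(m_j+m_{ij})+tl_jm_j\}.$$

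Insert this in (10) with $g=Z$, and apply (8) to the terms containing $y_j$. This gives

$$EZ^2=tf'+t^2E\sum_{i,j}\{l_{ij}(m_i+m_{ij})m_{ij}-l_{ij}m_i(m_j+m_{ij})+l_il_jm_im_j\}=tf'+t^2(a-b).$$

It follows that $t^2f''=EZ^2-tf'-t^2b\ge EZ^2-2tf'$, and hence

$$f\,(t^4f''+2t^3f')\ge(t^2f')^2.$$

For $h(s)=f(1/s)$ this reads $hh''\ge h'^2$, which is log-convexity.

For general $x$, restrict its law to growing cubes, which preserves log-concavity. For bounded $\varphi$, $f(t)$ is continuous under total variation convergence of that law. Also, $f(t)^{1/2}$ is continuous in $\varphi\in L^2$. So log-convexity passes to both limits. To get (6), interpolate between $s'<s$ and $1$, use $f(1/s')\le E\varphi^2$, and let $s'\to0$. □

PROOF OF COROLLARY 2. Let $Q\varphi=E(\varphi\mid y_1)$ and $s=\varepsilon^2/4$. Decompose $E\varphi F$ by conditioning on $y_{1/s}$. By (6) and (7),

$$|E\varphi F|\le\|\varphi\|_2^{1-s}\|Q\varphi\|_2^s+\sqrt s\,\|\varphi\|_2\le A\|Q\varphi\|_2+\varepsilon\|\varphi\|_2.$$

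For the last step, consider separately whether or not $A\|Q\varphi\|_2\le\|\varphi\|_2$. The right side is the support function of the weakly compact convex set

$$\{E(G\mid x)+e:\ \|G\|_2\le A,\ \|e\|_2\le\varepsilon\}.$$

Hence $F$ belongs to this set. □

**A.2. Thinning and the Fisher information.** Let $\gamma_i$ be independent gamma variables with shape 16 and rate 4, so that they have mean 4 and variance 1. Draw $\tilde y_i\sim\mathrm{Binomial}(y_i,e^{-\gamma_i})$ and put $x=\eta-\gamma$. Given $x$, the $\tilde y_i$ are independent $\mathrm{Poisson}(e^{x_i})$.

The law $\Pi_\theta$ of $x$ has a log-concave density, and $Ee^{-2x_i}\le C$. The vector $X=(x_i+4)_i$ has mean $\mu$ and covariance $V$. When $x$ is regarded as the observation, (4) still holds, with

$$U_i=15/\gamma_i-4,\qquad H_i=15/\gamma_i^2.$$

These variables are independent of $\eta$, and they satisfy

$$EU_i=0,\qquad EU_i^2=EH_i=:\iota,\qquad EU_i^8<\infty,\qquad U_i^2-2H_i\ge-3.$$

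We use Whittle's inequality [18]. For independent centered $\zeta_j$ with bounded moments of order $2p$, $p\ge2$, it bounds the $L^p$ norms of $a^T\zeta$ and $\zeta^TB\zeta-E\zeta^TB\zeta$ by constant multiples of $|a|$ and $\|B\|_F$.

For a quadratic polynomial $Y$ with gradient $w$ at $\mu$ and Hessian $M$, put $q_\theta(Y)=w^TVw+\frac12\operatorname{tr}\{(MV)^2\}$. Evaluated at $X$, it satisfies

$$\operatorname{var}Y\le Cq_\theta(Y),\qquad E|\nabla Y|^2=|w|^2+\operatorname{tr}(MVM)\le2q_\theta(Y),\qquad\mathcal E(Y)\le CE|\nabla Y|^2.\tag{11}$$

The last bound follows from the Cauchy–Schwarz inequality and $\|\partial_iY\|_4\le C\|\partial_iY\|_2$. The first two bounds also hold at $z\sim G_\theta$.

The next lemma is a form of partial noncentering; compare [16].

LEMMA 1. *Let the observation be $y$ or $x$, and let $0\preceq\Gamma\preceq K$. Write $\eta$ as the sum of $\xi\sim N(0,\Gamma)$ and an independent Gaussian vector. Put*
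$$V_\Gamma=I+\Gamma,\qquad w=V_\Gamma^{-1}\dot\mu,\qquad M=V_\Gamma^{-1}\dot KV_\Gamma^{-1},\qquad R=U+\xi.$$
*Then the score is the conditional mean, given the observation, of*
$$T=w^TR+\tfrac12\Big\{R^TMR-\sum_iM_{ii}H_i-\operatorname{tr}(M\Gamma)\Big\}.$$
*If $\Gamma=K$, then $\|T\|_2\le CI_G^{1/2}$ for $y$, and $\|T\|_4\le CI_G^{1/2}$ for $x$.*

PROOF. Fix the observation and write $p$ for its conditional density given $\eta$. We have $\nabla p=Up$ and $\nabla^2p=(UU^T-\operatorname{diag}H)p$. Gaussian integration by parts gives

$$E[\xi p]=\Gamma E\nabla p,\qquad E[\xi\nabla p^T]=\Gamma E\nabla^2p,\qquad E[(\xi\xi^T-\Gamma)p]=\Gamma(E\nabla^2p)\Gamma.$$

So $E[Tp]=w^TV_\Gamma E\nabla p+\frac12\operatorname{tr}\{MV_\Gamma(E\nabla^2p)V_\Gamma\}$, which is (4).

Now let $\Gamma=K$, so that $I_G=w^TVw+\frac12\operatorname{tr}\{(MV)^2\}$. For $x$, the bound is Whittle's inequality. For $y$, write

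$$T=\Big[w^T\xi+\tfrac12\{\xi^TM\xi-\operatorname{tr}(MK)\}\Big]+(w+M\xi)^TU+\sum_{i<j}M_{ij}U_iU_j+\tfrac12\sum_iM_{ii}(U_i^2-H_i).\tag{12}$$

The bracket has variance at most $I_G$. Given $\eta$, each of the other three terms is a sum of orthogonal centered variables. By (2), their second moments are at most $C\{|w|^2+\operatorname{tr}(MKM)+\|M\|_F^2\}\le CI_G$. □

PROOF OF THEOREM 1. The upper bound follows from Lemma 1 and Jensen's inequality.

For the lower bound, normalize $I_G=1$. Let $T$ be the variable of Lemma 1 for the observation $x$, with $\Gamma=K$. Put

$$F=w^T(X-\mu)+\tfrac12\{(X-\mu)^TM(X-\mu)-\operatorname{tr}(MV)\}.$$

Then $E[TF]=w^T\dot\mu+\frac12\operatorname{tr}(M\dot K)=1$. By (11), $EF^2+\mathcal E(F)\le C$.

Since $\|T\|_2\le C$, Corollary 2 provides $G(\tilde y)$ with $\|G\|_2\le C$ and $E[TG]=E[T\,E(G\mid x)]\ge\frac12$. Both $E(T\mid\tilde y)$ and $E(S\mid\tilde y)$ equal the score of $\tilde y$. Hence $\frac12\le E[SG]\le CI_P^{1/2}$. □

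**A.3. A common dominating law.** Let $\theta_u=(1-u)\theta+u\theta'$ for $0\le u\le1$. If $d\le D$, then (5) confines all $\rho_j$ to $[1/C_D,C_D]$. Consequently,

$$I_G\le C_Dd^2\quad\text{at every }\theta_u,\text{ in the direction }(\nu,\Delta).\tag{13}$$

The laws $\Pi_{\theta_u}$ may have different supports. To apply Corollary 2 we dominate them by a single log-concave law. This requires a bound on the lower tail of a heavy-tailed quadratic form.

LEMMA 2. *Let $\zeta$ have independent coordinates, each standard normal or distributed as $15/\gamma_1-4$. For every $B\succeq0$,*
$$E\exp\{-(\zeta^TB\zeta-E\zeta^TB\zeta)\}\le\exp(C\|B\|_F^2).$$

PROOF. The characteristic function $\chi$ of $15/\gamma_1-4$ satisfies $|\chi(a)|\le1-\iota a^2/2+Ca^4$. Its modulus is bounded away from one outside each neighborhood of zero. Since $1-e^{-v}\le v/(1+v/2)$ for $v\ge0$, a large constant $\kappa$ gives

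$$|\chi(a)|\le1-(\iota/\kappa)(1-e^{-\kappa a^2/2})\qquad\text{for all }a.$$

Thus the characteristic function of each $\zeta_j$ is bounded in modulus by $Ee^{-\omega_ja^2/2}$, for independent $\omega_j\in[0,\kappa]$ with $E\omega_j=E\zeta_j^2$. For normal coordinates take $\omega_j=1$.

Write $e^{-\zeta^TB\zeta}=E_ae^{\mathrm i a^T\zeta}$ with $a\sim N(0,2B)$, and let $\Omega=\operatorname{diag}(\omega)$. Then

$$Ee^{-\zeta^TB\zeta}\le E\det(I+2\Omega^{1/2}B\Omega^{1/2})^{-1/2}\le E\exp\Big(-\sum_j\omega_jB_{jj}+\kappa^2\|B\|_F^2\Big).$$

Hoeffding's lemma completes the proof. □

LEMMA 3. *If $d\le D$, there is $\theta_*=(\mu,K_*)$ with $V\preceq I+K_*\preceq C_DV$ such that the densities $r_u=d\Pi_{\theta_u}/d\Pi_{\theta_*}$ exist and satisfy $E_*r_u^9\le C_D$ for $0\le u\le1$.*

PROOF. Let $\Delta_+=V^{1/2}|V^{-1/2}\Delta V^{-1/2}|V^{1/2}$, so that $\Delta_+\succeq\pm\Delta$. Let $\bar\Lambda=2\Delta_++\nu\nu^T$. For $\Gamma\in\{K/2,K'/2\}$ we have $\|V_\Gamma^{-1/2}\bar\Lambda V_\Gamma^{-1/2}\|_F\le C_D$.

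Let $\delta_i$ be the sum of $(V_\Gamma^{-1}\bar\Lambda V_\Gamma^{-1})_{ii}$ over these two choices of $\Gamma$. Then $|\delta|\le C_D$. Define

$$K_*=K+\Delta_++\nu\nu^T+\operatorname{diag}\delta.$$

Fix $u$. One of the two choices of $\Gamma$ lies below the covariance matrix of $\theta_u$, and hence below all covariance matrices on the segment from $\theta_u$ to $\theta_*$. The velocity of this segment is

$$(-u\nu,\Lambda)+(0,\operatorname{diag}\delta),\qquad\Lambda=\Delta_+-u\Delta+\nu\nu^T,\qquad\nu\nu^T\preceq\Lambda\preceq\bar\Lambda.$$

Apply Lemma 1 to the first part with this $\Gamma$, and to the second part with $\Gamma=0$. At each point of the segment, the score of $x$ is the conditional mean of

$$T=w^TR+\tfrac12\{R^TMR-\operatorname{tr}(M\Gamma)\}+\tfrac12\sum_iZ_i,\qquad Z_i=\delta_i(U_i^2-H_i)-M_{ii}H_i.$$

Here $\tilde M=M-ww^T\succeq0$ and $M_{ii}\le\delta_i$. In particular, $Z_i\ge-3\delta_i$. Using $w^TR+\frac12(w^TR)^2\ge-\frac12$ and $\operatorname{var}R=\iota I+\Gamma$, we get

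$$T\ge-C_D+\tfrac12(R^T\tilde MR-ER^T\tilde MR)+\tfrac12\sum_i(Z_i-EZ_i).$$

Write $R=[I,\Gamma^{1/2}]\zeta$. Lemma 2 applies to the quadratic form, whose matrix has Frobenius norm at most $\|V_\Gamma^{-1/2}\Lambda V_\Gamma^{-1/2}\|_F\le C_D$. For the last sum, use $Ee^{-(Z-EZ)}\le e^{EZ^2/2}$ for $Z\ge0$, with $Z=20(Z_i+3\delta_i)$. The Cauchy–Schwarz inequality then gives $Ee^{-20T}\le b$, for some $3\le b\le C_D$.

Let $g(v)$, $0\le v\le1$, be the probability of an event $\{x\in\mathcal A\}$ along the segment. By Jensen's inequality,

$$g'=E[T1_{\mathcal A}]\ge-\tfrac1{20}\,g\log(b/g).$$

Integrating, $\log(b/g(1))\le e^{1/20}\log(b/g(0))$. Hence

$$\Pi_{\theta_u}(\mathcal A)\le C_D\,\Pi_{\theta_*}(\mathcal A)^{19/20}.$$

This gives absolute continuity. With $\mathcal A=\{r_u>a\}$ it gives $\Pi_{\theta_*}(r_u>a)\le C_Da^{-20}$. □

**A.4. Separation in the working model.** Let $Y_0$ be the log-likelihood ratio of $G_{\theta'}$ to $G_\theta$, a quadratic polynomial. Whether it is evaluated at $z$ or at $X$, we have $E_{\theta'}Y_0-E_\theta Y_0=d^2$. If all $\rho_j\in[1/b,b]$, direct substitution gives

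$$q_\theta(Y_0)+q_{\theta'}(Y_0)\le C_bd^2.\tag{14}$$

LEMMA 4. *For each $\varepsilon>0$ there is $D$ with the following property. If $d\ge D$, then, possibly after interchanging $\theta$ and $\theta'$, some polynomial $Y$ of degree at most two satisfies*
$$\Pr\nolimits_\theta(|Y|>\tfrac14)\le\varepsilon,\qquad\Pr\nolimits_{\theta'}(|Y|<\tfrac34)\le\varepsilon,\qquad E_\theta|\nabla Y|^2+E_{\theta'}|\nabla Y|^2\le\varepsilon.$$
*This holds both at $z$ and at $X$.*

PROOF. Take $b$ large. Suppose some $\rho_j$ lies outside $[1/b,b]$. After an interchange if necessary, there is $a$ with $a^TVa=1$ and $a^TV'a\ge b$. Put $Y(z)=b^{-1/4}a^T(z-\mu)$.

Under $\theta$, $Y$ is centered with variance $b^{-1/2}$, and $|\nabla Y|^2\le b^{-1/2}$. Under $\theta'$, it is log-concave with variance at least $b^{1/2}$, so its density is at most $b^{-1/4}$. The claims follow for large $b$.

Otherwise, take $Y=(Y_0-E_\theta Y_0)/d^2$ and use (11), (14) and Chebyshev's inequality, with $D$ large in terms of $b$. □

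Write $d(B)$ for the distance (5) computed from the observations in $B\subset\{1,\dots,N\}$.

LEMMA 5. (i) *If $d\ge D$, some $B$ has $D\le d(B)\le C_D$.*

(ii) *Given $k$ and $D$, there is $D'=D'(k,D,L)$ such that $d\ge D'$ implies the existence of $k$ disjoint sets with $D\le d(B_j)\le C_D$.*

PROOF. (i) Add indices one at a time. It suffices to bound the increase of $d(B)^2$ when $d(B)\le D$.

Given $z_B$, a new coordinate $z_i$ has conditional variance in $[1,1+L]$ under both laws. Let $m$ and $m'$ be its two conditional means. Then $E_\theta m^2\le C$ and $E_{\theta'}m'^2\le C$. Since $d(B)\le D$, the second moments of an affine function of $z_B$ under the two laws agree within a factor $C_D$. So $E(m-m')^2\le C_D$ under both laws. The chain rule for divergences gives the bound.

(ii) Assign the indices independently and uniformly to $k$ blocks. For one block $B$, put $\omega_i=k1\{i\in B\}$. Take $Y$ from Lemma 4, with a small $\varepsilon$ and with Hessian $M$. Form $Y_B$ by multiplying the monomials $z_i$ and $z_i^2$ by $\omega_i$, and $z_iz_j$, $i\ne j$, by $\omega_i\omega_j$. Then $Y_B$ depends only on $z_B$, and

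$$Y_B-Y=\sum_i(\omega_i-1)z_i\big(\partial_iY-\tfrac12M_{ii}z_i\big)+\sum_{i<j}M_{ij}z_iz_j(\omega_i-1)(\omega_j-1).$$

Given $z$, the summands are orthogonal. Also $\|M\|_F^2\le E|\nabla Y|^2\le\varepsilon$. Hence $E(Y_B-Y)^2\le Ck^2\varepsilon$ under both laws.

Averaged over $B$, the test $\{|Y_B|>\frac12\}$ therefore has total error at most $Ck^2\varepsilon$. By the Bretagnolle–Huber inequality, every test based on $z_B$ has total error at least $\frac12e^{-d(B)^2}$. So

$$\Pr\{d(B)<D\}\le Ck^2e^{D^2}\varepsilon,$$

which is less than $1/k$ for small $\varepsilon$. Thus some partition has $d(B_j)\ge D$ for all $j$. Apply (i) to each block. □

**A.5. Total variation and the dichotomy.**

PROOF OF THEOREM 2. (i) For $d\le1$, Theorem 1 and (13) give

$$2\,\mathrm{TV}(P_\theta,P_{\theta'})\le\int_0^1I_P^{1/2}\,du\le Cd.$$

The upper bound is trivial for $d>1$.

For the lower bound, discarding observations can only decrease total variation. By Lemma 5(i) we may therefore assume $0<d\le C$. Take $\theta_*$ from Lemma 3 and put $\varphi=r_1-r_0$. Then $\varphi=\int_0^1S_ur_u\,du$, where $S_u$ is the score of $x$ at $\theta_u$. By Hölder's inequality, Lemmas 1 and 3, and (13),

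$$E_*|S_ur_u|^3=E_{\theta_u}[|S_u|^3r_u^2]\le(E_{\theta_u}S_u^4)^{3/4}(E_*r_u^9)^{1/4}\le Cd^3.$$

So $\|\varphi\|_3\le Cd$, with norms taken under $\theta_*$.

Let $F=(Y_0-E_*Y_0)/d$, evaluated at $X$. Then $E_*\varphi F=d$. By (11) and (14), $E_*F^2+\mathcal E(F)\le C$ under $\theta_*$. Corollary 2 gives $G(\tilde y)$ with $\|G\|_2\le C$ and $E_*\varphi G\ge d/2$.

Hence $\psi=E_*(\varphi\mid\tilde y)$ satisfies $\|\psi\|_2\ge cd$ and $\|\psi\|_3\le Cd$. Since $\|\psi\|_2^4\le\|\psi\|_1\|\psi\|_3^3$, we get $\|\psi\|_1\ge cd$. Finally, $\frac12\|\psi\|_1$ is the total variation distance between the two laws of $\tilde y$, which is at most $\mathrm{TV}(P_\theta,P_{\theta'})$.

(ii) Fix $\varepsilon$ and take $D$ from Lemma 4. Consider a block with $D\le d(B)\le C_D$. Let $h$ be a smooth function with values in $[0,1]$, equal to 0 on $[-\frac14,\frac14]$ and to 1 outside $(-\frac34,\frac34)$. Take $F=h(Y)$, or $F=1-h(Y)$ if the parameters were interchanged. Then

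$$E_\theta F\le\varepsilon,\qquad E_{\theta'}(1-F)\le\varepsilon.$$

Apply Lemma 3 to this block. By (11) and $I+K_*\preceq C_DV$, we have $E_*F^2+\mathcal E(F)\le C_D$ under $\theta_*$. Corollary 2 and the bound on $r_0,r_1$ then give $G(\tilde y_B)$ such that, under both $\theta$ and $\theta'$,

$$E|E(G\mid x)-F|\le\varepsilon,\qquad E|G|^{3/2}\le A',$$

where $A'$ depends only on $\varepsilon$ and $L$. The second bound uses $E_\theta|G|^{3/2}\le(E_*G^2)^{3/4}(E_*r_0^4)^{1/4}$.

For large $d$, Lemma 5(ii) provides $k$ disjoint blocks of this kind. Their statistics $G_1,\dots,G_k$ are independent given $x$. Let $\bar G$ be their average. The von Bahr–Esseen inequality [17] states that $E|\sum Z_j|^{3/2}\le2\sum E|Z_j|^{3/2}$ for independent centered $Z_j$. Applied given $x$, it yields

$$E|\bar G-E(\bar G\mid x)|^{3/2}\le CA'k^{-1/2}.$$

Choose $k$ so that the right side is at most $\varepsilon^{3/2}$. Then $E_\theta|\bar G|\le3\varepsilon$ and $E_{\theta'}|\bar G-1|\le3\varepsilon$. The test $\{\bar G>\frac12\}$ is a randomized function of $y$, and its total error is at most $12\varepsilon$. □

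PROOF OF THEOREM 3. If $d_n\to\infty$, singularity follows from Theorem 2(ii). Suppose $\sup_nd_n\le D$ and $P_\theta(\mathcal A)=0$. Given the later counts, every value of $(y_1,\dots,y_m)$ has positive conditional probability. So the set of all finite modifications of points of $\mathcal A$ is also null, and we may assume that $\mathcal A$ is a tail event.

Let $J_n(u)$ be the value of $I_G$ for the first $n$ observations, at $\theta_u$ and in the direction $(\nu,\Delta)$. By (13), $J_n(u)$ increases to a limit $J_\infty(u)\le C_D$. Put

$$\epsilon_m=\int_0^1\{J_\infty(u)-J_m(u)\}^{1/2}\,du.$$

By dominated convergence, $\epsilon_m\to0$.

Let $\mathcal B$ be an event determined by $y_{m+1},\dots,y_n$, and put $g(u)=P_{\theta_u}(\mathcal B)$. At $\theta_u$, compute the coefficients $(w,M)$ of Lemma 1, with $\Gamma$ the full covariance matrix, from the first $m$ observations only. Pad them with zeros. Split the direction $(\nu,\Delta)$ for $n$ observations into $(V_uw,V_uMV_u)$ and a remainder, where $V_u=V+u\Delta$.

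In the working model, the score of the first part is the conditional mean of the full score given $z_1,\dots,z_m$. The remainder therefore has $I_G=J_n-J_m$. By Theorem 1, it contributes at most $C(J_\infty-J_m)^{1/2}$ to $g'$.

The first part contributes $E[T1_{\mathcal B}]$, where $T$ involves only the first $m$ counts. Conditioning on $\eta$ replaces $T$ by the bracket in (12). That bracket is a centered Gaussian polynomial of degree at most two with variance at most $C_D$, so it has uniformly exponential tails. Thus

$$g'\le C_D\,g\log(e/g)+C(J_\infty-J_m)^{1/2}.$$

Integrating gives $g(1)\le C_D\{g(0)+\epsilon_m\}^{1/C_D}$.

Approximate $\mathcal A$ by such events $\mathcal B$ under $P_\theta+P_{\theta'}$, and then let $m\to\infty$. This gives $P_{\theta'}(\mathcal A)=0$. By symmetry the two laws are equivalent. □
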